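\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BR}{\mathbb R}
\newcommand{\BM}{\mathbb M}
\newcommand{\BX}{\mathbb X}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\ind}{\mathbf 1}
\newcommand{\lo}{\underline u}
\newcommand{\up}{\overline u}
\numberwithin{equation}{section}

\begin{document}
\title{A short existence proof for systems of quasi-variational
inequalities with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klimsiak's theorem that a quasi-monotone
system of quasi-variational inequalities, with measure data and the
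generator of a semi-Dirichlet form, has a minimal solution between a
subsolution and a supersolution. The solution is found as the least
supersolution above the obstacle. No auxiliary nonlinear equation,
obstacle problem or BSDE has to be solved, and the hypotheses are
somewhat weaker than the original ones. The representation by obliquely
reflected BSDEs follows as a corollary.
\end{abstract}

\noindent{\small\bf Mathematics Subject Classification (2020):}
35J87, 31C25, 60J45.

\section{Introduction}

Throughout, $(\EE,D[\EE])$ is a regular transient semi-Dirichlet form on
$L^2(E;m)$, where $m$ is a fully supported Radon measure on a locally
compact separable metric space $E$. Its generator $L$ may be local, like
a uniformly elliptic divergence form operator with drift, or nonlocal,
like a fractional Laplacian of variable order.

Given functions $f^j,H^j$ on $E\times\BR^N$ and smooth measures $\mu^j$,
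we look for a function $u:E\to\BR^N$ and positive smooth measures
$\nu^j$ such that, for $j=1,\dots,N$,
\begin{equation}\label{qvi}
\left\{
\begin{array}{l}
-Lu^j=f^j(\cdot,u)+\mu^j+\nu^j,\medskip\\
u^j\ge H^j(\cdot,u),\medskip\\
\int_E(u^j-H^j(\cdot,u))\,d\nu^j=0.
\end{array}
\right.
\end{equation}
In problems of optimal switching the obstacles are
\begin{equation}\label{obst}
H^j(x,y)=\max_{i\in A_j}h_{j,i}(x,y^i),\qquad
A_j\subset\{1,\dots,N\}\setminus\{j\}.
\end{equation}
If $A_j$ is empty, then $H^j\equiv-\infty$ and the last line of
(\ref{qvi}) means that $\nu^j=0$.

For diffusions and jump diffusions with regular data, such systems have
been studied through reflected backward stochastic differential
equations (BSDEs) and viscosity solutions; see \cite{DHP,HZ,HT,LNO}.
Klimsiak \cite[Theorem 5.8]{K} proved that (\ref{qvi}) has a minimal
solution between a subsolution and a supersolution for general $L$,
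measure data, and $f$ merely continuous and quasi-monotone in $u$. His
proof has several layers. Scalar BSDEs with integrable data and random
terminal time are solved by approximation, scalar reflected BSDEs by
penalization, and obliquely reflected systems by monotone iteration. The
result is then carried over to (\ref{qvi}) by means of the scalar
obstacle problem. These layers rest in turn on earlier existence,
comparison and monotone limit theorems (see \cite{K1,K2,KR}). The later
extensions to parabolic systems \cite{K3} and to equations with an upper
barrier \cite{T} also build on scalar reflected BSDEs.

In the present paper we prove Klimsiak's theorem directly, from
classical linear potential theory and the Tanaka--Meyer formula. After
a truncation of $f$, the supersolutions lying above the obstacle are
closed under minima and have a least element $u$. The difficulty is to
show that $u$ satisfies the last line of (\ref{qvi}). One would like to
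push $u$ down where it is strictly above the obstacle, but this changes
$f(\cdot,u)$, and there is no Lipschitz bound to control the change. We
therefore push $u$ down in $n$ small steps and invoke its minimality
after each of them. In this way $f$ is only evaluated close to $u$, and
one error term, which vanishes as $n\to\infty$, serves for all the
steps. It follows that $u$ is also the least supersolution of the
linear problem with frozen data $f(\cdot,u)$ and $H(\cdot,u)$. For that
problem the last line of (\ref{qvi}) comes from a single balayage.

Most of the ingredients are known. Perron's method combined with Kato's
inequality is a standard tool for semilinear equations with measures
\cite{BMP}, \cite[Chapter 6]{Po}, and least supersolutions of BSDEs are
studied in \cite{Pe,HKM}. Lemma \ref{kato} is a version of the Kato
inequality of Brezis and Ponce \cite{BP}. The representation in Lemma
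\ref{riesz} is classical, and is used in \cite{K} as well. The balayage
argument adapts a device from optimal stopping due to Maingueneau
\cite{M}. What we add is the stepwise comparison described above (Step 4
of the proof), which replaces the nonlinear scalar existence theory. It
is akin to Serrin's sweeping principle, but we have not seen it used for
this purpose.

Section \ref{sec2} contains the linear theory. In Section \ref{sec3} we
prove the existence theorem and deduce the stochastic representation.
The other results of \cite{K}, on non-Markovian BSDEs, penalization and
optimal strategies, are neither used nor reproved here.

\section{Potentials of smooth measures}\label{sec2}

Let $\BX=(X_t,\FF_t,P_x)$ be the Hunt process associated with
$(\EE,D[\EE])$, with life time $\zeta$, shifts $\theta_t$ and resolvent
$R_\alpha$. We set $w(X_t)=0$ for $\zeta\le t\le\infty$. Sets of zero
capacity are called exceptional, and ``q.e.'' means outside such a set.
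We fix $\alpha>0$ greater than the lower bound constant of $\EE$.

We use the following standard facts. For (P1)--(P3) see
\cite[Chapters 1--4]{O}, and also \cite{MOR,MMS}. Fact (P4) is
\cite[Theorem IV.3.13]{BG}.
\begin{enumerate}
\item[(P1)] Each exceptional set lies in a Borel exceptional set which
$\BX$ does not hit when started outside it. If $w$ is quasi-continuous,
then for q.e.\ $x$, $P_x$-a.s., the path $w(X)$ is right continuous and
has left limits $w(X_{t-})$ on $(0,\zeta)$. An inequality between
quasi-continuous functions which holds $m$-a.e.\ holds q.e.
\item[(P2)] Positive smooth measures $\nu$ are in one-to-one (Revuz)
correspondence with positive continuous additive functionals $A^\nu$.
The correspondence is additive, $A^m_t=t\wedge\zeta$, and
$dA^{\eta\nu}=\eta(X)\,dA^\nu$ for $\eta\ge0$ such that $\eta\nu$ is
smooth. For $\eta\ge0$ we have $\int\eta\,d\nu=0$ if and only if
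$E_x\int_0^\zeta\eta(X_t)\,dA^\nu_t=0$ q.e.
\item[(P3)] Elements of $D[\EE]$ have quasi-continuous versions. For
bounded Borel $\varphi\in L^2(E;m)$, the function $R_\alpha\varphi$ is a
quasi-continuous element of $D[\EE]$. An $\alpha$-excessive function
majorized by an element of $D[\EE]$ belongs to $D[\EE]$.
\item[(P4)] Let $v$ be a finite excessive function such that
$E_xv(X_{\tau_n})\to E_xv(X_\tau)$ for all $x$ and all stopping times
$\tau_n\uparrow\tau$. Then $v(x)=E_xA_\zeta$ for some positive
continuous additive functional $A$.
\end{enumerate}
As usual, (P1) allows us to delete exceptional sets, by turning their
points into traps and setting the functions under consideration to zero
there. Accordingly, relations between functions are understood q.e.\
unless stated otherwise, and quasi-continuous functions are taken to be
Borel.

Let $\BM$ be the space of signed smooth measures $\gamma$ with
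$E_xA^{|\gamma|}_\zeta<\infty$ q.e., and let $\BM^+$ be its positive
cone. A function $g$ is identified with the measure $g\cdot m$. For
$\gamma\in\BM$ put $A^\gamma=A^{\gamma^+}-A^{\gamma^-}$ and
$R\gamma(x)=E_xA^\gamma_\zeta$. The elements of
$\PP=\{R\nu:\nu\in\BM^+\}$ are called \emph{potentials}. By the strong
Markov property, for q.e.\ $x$ and every stopping time $\tau$,
\begin{equation}\label{mart}
R\gamma(X_\tau)+A^\gamma_\tau=E_x(A^\gamma_\zeta\,|\,\FF_\tau).
\end{equation}
In particular, a potential $p$ is excessive, $p(X)$ is a c\`adl\`ag
process of class (D), and $E_xp(X_t)\to0$ as $t\to\infty$.

\begin{definition}\label{defL}
Let $\gamma\in\BM$. We write $-Lw=\gamma$ if $w=R\gamma$. We write
$-Lw\ge\gamma$ if $w-R\gamma\in\PP$, and $-Lw\le\gamma$ if
$R\gamma-w\in\PP$.
\end{definition}

Such inequalities can be added, and $-Lw\ge0$ implies $w\ge0$. We call a
function $v\ge0$ \emph{supermedian} if, for q.e.\ $x$, we have
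$E_xv(X_t)\le v(x)$ for all $t>0$.

\begin{lemma}\label{riesz}
{\rm(i)} An excessive function which is finite q.e.\ is
quasi-continuous. In particular, $R\gamma$ is quasi-continuous for
$\gamma\in\BM$.

{\rm(ii)} A supermedian function $v$ majorized by a potential coincides
$m$-a.e.\ with a potential. If $v$ is also quasi-continuous, then
$v\in\PP$.
\end{lemma}

\begin{proof}
(i) Let $v$ be such a function, and let $e=R_\alpha\varphi$ with
$\varphi\in L^2(E;m)$ bounded and strictly positive. By (P3), the
$\alpha$-excessive function $v_k=v\wedge ke$ has a bounded
quasi-continuous version $\tilde v_k$. Letting $n\to\infty$ in
$nR_{n+\alpha}v_k=nR_{n+\alpha}\tilde v_k$ gives $v_k=\tilde v_k$ q.e.
Now $v=v_k$ on the quasi-open sets $\{v_k<ke\}$, which cover $E$ up to
an exceptional set. Hence $v$ is quasi-continuous.

(ii) Let $v\le p\in\PP$. The regularization
$\hat v(x)=\lim_{t\downarrow0}E_xv(X_t)$ is excessive, hence
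quasi-continuous. It equals $v$ $m$-a.e., because $\hat v\le v$ and
$R_\alpha\hat v=R_\alpha v$. Let $\tau_n\uparrow\tau$ be stopping times
and let $w$ be either $\hat v$ or $p-\hat v$. By (P1) and the quasi-left
continuity of $\BX$, $w(X_{\tau_n})\to w(X_\tau)$ a.s.\ on
$\{\tau<\zeta\}$. Off this event $w(X_\tau)=0$. Since $w\ge0$, Fatou's
lemma gives
\[
\liminf_{n\to\infty}E_xw(X_{\tau_n})\ge E_xw(X_\tau).
\]
On the other hand, $E_xp(X_{\tau_n})\to E_xp(X_\tau)$ by (\ref{mart}).
Therefore $E_x\hat v(X_{\tau_n})\to E_x\hat v(X_\tau)$, and
$\hat v\in\PP$ by (P4) and (P2). The last assertion follows from (P1).
\end{proof}

\begin{lemma}\label{kato}
If $-Lw_1\ge\gamma_1$ and $-Lw_2\ge\gamma_2$, then
\[
-L(w_1\wedge w_2)\ge\gamma:=\ind_{\{w_1\le w_2\}}\gamma_1
+\ind_{\{w_1>w_2\}}\gamma_2.
\]
\end{lemma}

\begin{proof}
Enlarging $\gamma_i$, we may assume that $w_i=R\gamma_i$. Let
$Z=w_1(X)-w_2(X)$. The Tanaka--Meyer formula
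\cite[Theorem IV.66]{Pr} says that
$dZ^+=\ind_{\{Z_->0\}}\,dZ+dC$ with $C$ increasing. Thus
\[
d(w_1\wedge w_2)(X)=\ind_{\{Z_-\le0\}}\,dw_1(X)
+\ind_{\{Z_->0\}}\,dw_2(X)-dC.
\]
Since $A^{\gamma_i}$ is continuous, $Z_-$ may be replaced by $Z$ in
integrals against $dA^{\gamma_i}$. Put $v=w_1\wedge w_2-R\gamma$. By
(\ref{mart}), $v(X)+C$ is a local martingale under $P_x$ for q.e.\ $x$.
Moreover, $|v|\le p:=2R(|\gamma_1|+|\gamma_2|)$, so $v(X)$ is of class
(D), and localization yields $E_xv(X_t)\le v(x)$ for all $t$. Letting
$t\to\infty$ shows that $v\ge0$. Hence $v\in\PP$ by Lemma \ref{riesz}.
\end{proof}

\section{Systems of quasi-variational inequalities}\label{sec3}

\subsection{Existence of a minimal solution}

Let $f^j:E\times\BR^N\to\BR$ and $H^j:E\times\BR^N\to[-\infty,\infty)$
be Borel functions. For vectors, the order, the lattice operations and
the operators $R$, $L$ act componentwise. A scalar added to a vector is
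added to every component. We abbreviate $f(\cdot,w(\cdot))$ to $f(w)$,
and similarly for other functions on $E\times\BR^N$.

The following notions are those of \cite[Section 5]{K}.

\begin{definition}
Let $w:E\to\BR^N$ satisfy $f(w)\in\BM^N$. It is a \emph{subsolution} if
$-Lw\le f(w)+\mu$, and a \emph{supersolution} if $-Lw\ge f(w)+\mu$.
A \emph{solution} of (\ref{qvi}) is a quasi-continuous function $u$ with
$f(u)\in\BM^N$ for which (\ref{qvi}) holds with some
$\nu\in(\BM^+)^N$, the first line being read as in Definition
\ref{defL}.
\end{definition}

Our hypotheses, for $j=1,\dots,N$, are as follows.
\begin{enumerate}
\item[(C1)] $\mu^j\in\BM$.
\item[(C2)] $f^j(x,\cdot)$ is continuous, and $f^j(x,y)\le f^j(x,y')$
whenever $y\le y'$ and $y^j=y'^j$.
\item[(C3)] $H^j(x,\cdot)$ is nondecreasing. Unless $H^j\equiv-\infty$,
the function $H^j(w)$ is quasi-continuous for each quasi-continuous
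$w:E\to\BR^N$.
\item[(C4)] There are a subsolution $\lo$, a supersolution $\up$ and a
function $g\in\BM^+$ such that $\lo\le\up$, $H(\up)\le\up$ and
\[
|f^j(x,y)|\le g(x)\quad\mbox{whenever }\ \lo(x)\le y\le\up(x).
\]
\end{enumerate}

\begin{remark}\label{compare}
Hypotheses (H1)--(H7) of \cite[Theorem 5.8]{K} imply (C1)--(C4).
Indeed, (H1) is (C1), and (H3) with (H4) is (C2). By (H7), the obstacle
(\ref{obst}) is nondecreasing in $y$ and continuous for the product of
the quasi-topology and the Euclidean topology. This gives (C3) by
composition. Next, let $f^j(y;a)$ denote the value of $f^j$ when $y^j$
is replaced by $a$. Hypothesis (H2) says that it is nonincreasing in
$a$. Hypothesis (H6) provides $\lo,\up$ as in (C4), with the bound on
$f$ replaced by the condition
\[
g:=\sum_{j=1}^N\big(|f^j(\lo;\up^j)|+|f^j(\up;\lo^j)|\big)\in\BM.
\]
For $\lo\le y\le\up$, (H2) and (H3) give
$f^j(\lo;\up^j)\le f^j(y)\le f^j(\up;\lo^j)$, so (C4) holds with this
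$g$. We have no other use for (H2). The local integrability hypothesis
(H5) and the special form (\ref{obst}) are not needed.
\end{remark}

\begin{theorem}\label{main}
Under {\rm(C1)--(C4)}, system {\rm(\ref{qvi})} has a solution $u$ with
$\lo\le u\le\up$, and $u\le u^*$ for every solution $u^*$ with
$\lo\le u^*\le\up$.
\end{theorem}

\begin{proof}
Put $F(x,y)=f\big(x,(y\vee\lo(x))\wedge\up(x)\big)$. Then $F$ satisfies
(C2), and $|F^j(x,y)|\le g(x)$ for all $y$. Let
\[
\CS=\{w:\ -Lw\ge F(w)+\mu,\quad w\ge H(w)\}.
\]
This set contains $\up$ and every solution of (\ref{qvi}) lying between
$\lo$ and $\up$. It is therefore enough to show that $\CS$ has a least
element, that this element majorizes $\lo$, and that it solves
(\ref{qvi}).

\medskip\noindent
\emph{Step 1. $\CS$ is closed under minima.}
Let $w_1,w_2\in\CS$ and $w=w_1\wedge w_2$. Then
$H(w)\le H(w_1)\wedge H(w_2)\le w$. By (C2), $F^j(w_i)\ge F^j(w)$ on the
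set $\{w_i^j=w^j\}$. Lemma \ref{kato} now gives $-Lw\ge F(w)+\mu$.

\medskip\noindent
\emph{Step 2. $\CS$ has a least element.}
All elements of $\CS$ majorize $R(\mu-g)$. By Step 1 there is a
decreasing sequence $w_n\in\CS$ whose limit $w$ is the $m$-essential
infimum of $\CS$. (Take a decreasing minimizing sequence for
$\sum_j\int\arctan w^j\,dm'$, with $m'$ a finite measure equivalent to
$m$.) The components of
\[
v_n=w_n-R(F(w_n)+\mu)
\]
are potentials, and $v_n\le v_1+2Rg$. By dominated convergence, $v_n$
tends q.e.\ to $v=w-R(F(w)+\mu)$. By Fatou's lemma each $v^j$ is
supermedian. Lemma \ref{riesz} yields $\nu\in(\BM^+)^N$ with $v=R\nu$
$m$-a.e. The quasi-continuous function $u=R(F(w)+\mu+\nu)$ equals $w$
$m$-a.e., so
\begin{equation}\label{equ}
-Lu=F(u)+\mu+\nu.
\end{equation}
Furthermore, $H(u)\le H(w_n)\le w_n$ $m$-a.e.\ for every $n$. Hence
$H(u)\le u$ $m$-a.e., and $u$ lies $m$-a.e.\ below each element of
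$\CS$. By (C3) and (P1) these inequalities hold q.e. Thus $u$ is the
least element of $\CS$.

\medskip\noindent
\emph{Step 3. $\lo\le u\le\up$.}
The second inequality holds because $\up\in\CS$. For the first, note
that $-L(u^j-\lo^j)\ge F^j(u)-f^j(\lo)$. On $\{u^j<\lo^j\}$ the
right-hand side is nonnegative, by (C2) and the definition of $F$.
Applying Lemma \ref{kato} to $0$ and $u^j-\lo^j$, we get
$-L\big(0\wedge(u^j-\lo^j)\big)\ge0$, whence $u^j\ge\lo^j$.
Consequently $F(u)=f(u)$, and $(u,\nu)$ satisfies the first two lines of
(\ref{qvi}).

\medskip\noindent
\emph{Step 4. If $-Lz\ge F(u)+\mu$ and $z\ge H(u)$, then $u\le z$.}
The components of $u-z$ are differences of potentials, so $u\le z+p$ for
some $p\in\PP$. For $n\ge1$ set
\[
\omega_n(x)=\max_j\ \sup\big\{|F^j(x,y)-F^j(x,u(x))|:\
u(x)-p(x)/n\le y\le u(x)\big\}.
\]
By the continuity of $F(x,\cdot)$, these functions are Borel and tend to
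zero. Since $\omega_n\le2g$, it follows that $R\omega_n\to0$. Fix $n$
and put
\[
z_k=z+R\omega_n+\frac kn\,p,\qquad k=0,\dots,n.
\]
We show by downward induction that $u\le z_k$. For $k=n$ this is clear.
Suppose that $u\le z_{k+1}$, and let $w=u\wedge z_k$. Then
$u-p/n\le w\le u$, so
\[
-Lz_k\ge F(u)+\omega_n+\mu\ge F(w)+\mu.
\]
Also $-Lu\ge F(u)+\mu$, and $F^j(u)\ge F^j(w)$ on $\{u^j\le z^j_k\}$ by
(C2). Hence $-Lw\ge F(w)+\mu$ by Lemma \ref{kato}. Both $u$ and $z_k$
majorize $H(u)$, so $w\ge H(u)\ge H(w)$. Thus $w\in\CS$, and the
minimality of $u$ gives $u\le w\le z_k$. This completes the induction.
For $k=0$ we obtain $u\le z+R\omega_n$, and we let $n\to\infty$.

\medskip\noindent
\emph{Step 5. The last line of {\rm(\ref{qvi})} holds.}
Fix $j$ and $\delta\in(0,1)$, and write
\[
A=A^{\nu^j},\quad q=R\nu^j,\quad d=u^j-H^j(u),\quad
B=\{d<\delta q\},\quad G=\{d>\delta q\}.
\]
Let $\sigma=\inf\{t>0:X_t\in B\}$. The balayage $q_B(x)=E_xq(X_\sigma)$
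is excessive \cite[Section II.2]{BG} and $q_B\le q$, so $q_B\in\PP$ by
Lemma \ref{riesz}. By (P1), $\sigma=0$ $P_x$-a.s.\ for q.e.\ $x\in B$,
so $q_B=q$ on $B$. Outside $B$ we have $\delta q\le d$. Therefore
\[
z^j:=u^j-\delta(q-q_B)\ge H^j(u),
\]
while by (\ref{equ}),
\[
z^j-R(F^j(u)+\mu^j)=(1-\delta)q+\delta q_B\in\PP.
\]
Step 4, with $z^i=u^i$ for $i\ne j$, shows that $q_B=q$. By
(\ref{mart}) this means that $E_xA_\sigma=0$ q.e.

By the Markov property, for q.e.\ $x$, $P_x$-a.s., $A$ is constant on
$[r,r+\sigma\circ\theta_r]$ for all rational $r>0$. If $X_t\in G$, then
by (P1) the path avoids $B$ on some interval $[t,t+\varepsilon)$.
Letting $r\downarrow t$, we see that $A$ is constant on this interval.
Thus $\{t:X_t\in G\}$ is covered by the intervals of constancy of the
continuous function $A$. Hence $\int_0^\zeta\ind_G(X_t)\,dA_t=0$, and
$\nu^j(G)=0$ by (P2). Letting $\delta\downarrow0$ gives
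$\nu^j(\{d>0\})=0$, as required. The argument includes the case
$H^j\equiv-\infty$, in which $B=\emptyset$ and $G=E$.
\end{proof}

\subsection{Stochastic representation}

\begin{corollary}
Let $(u,\nu)$ be the solution from Theorem {\rm\ref{main}}, and put
$Y=u(X)$, $K=A^\nu$. For q.e.\ $x$, under $P_x$, the process $Y$ is of
class {\rm(D)} and there is a uniformly integrable martingale $M$ with
$M_0=0$ such that
\[
\left\{
\begin{array}{l}
Y_t=\int_t^\zeta f(X_r,Y_r)\,dr+\int_t^\zeta dA^\mu_r
+\int_t^\zeta dK_r-\int_t^\zeta dM_r,\quad t\le\zeta,\medskip\\
Y_t\ge H(X_t,Y_t),\quad t<\zeta,\medskip\\
\int_0^\zeta(Y^j_r-H^j(X_r,Y_r))\,dK^j_r=0,\quad j=1,\dots,N.
\end{array}
\right.
\]
\end{corollary}

\begin{proof}
Let $\gamma=f(u)+\mu+\nu$ and $M_t=E_x(A^\gamma_\zeta\,|\,\FF_t)-u(x)$.
The class (D) property and the first line follow from (\ref{mart}). The
other two lines follow from the corresponding lines of (\ref{qvi}), by
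(P1) and (P2) respectively.
\end{proof}

\end{document}
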